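\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}

\title[Uniform Mixing for a Stochastic Shell Model]
{Uniform Mixing and the Sharp Range of the Dissipation Anomaly for a Stochastic Shell Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\bu}{\bar u}

\begin{document}

\begin{abstract}
We study the dyadic shell model with a Brownian force on its lowest mode. For every intermittency parameter $c\geq1$, all Leray--Hopf solutions converge exponentially fast to one stationary solution, with constants that depend neither on the viscosity $\nu\in[0,1]$ nor on the initial data. The dissipation anomaly, previously known for $1\leq c<2$, holds for $1\leq c\leq3$ and fails for $c>3$. We also obtain a rate for the inviscid limit of the stationary solutions, and matching upper and lower bounds for their spectrum down to the Kolmogorov scale. The proofs are pathwise and do not use hypoellipticity.
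\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kolmogorov's 1941 theory \cite{K41} predicts that a fluid stirred at large scales settles into a unique statistically steady state, that this state dissipates energy at a rate which stays positive as the viscosity vanishes, and that its spectrum is a power law. These predictions remain unproved for the three dimensional Navier--Stokes equations, and shell models such as that of Desnyansky and Novikov \cite{DN} serve as a testing ground for them.

Friedlander, Glatt-Holtz and Vicol \cite{FGV} took up this program for the system
\begin{align}
 &du_0+(\nu u_0+u_0u_1)\,dt=\sigma\,dW, \label{eq:0}\\
 &\frac{d}{dt}u_j+\nu4^ju_j+2^{cj}u_ju_{j+1}-2^{c(j-1)}u_{j-1}^2=0,\qquad j\geq1, \label{eq:j}
\end{align}
where $W$ is a scalar Brownian motion, $\sigma>0$ and $c\in[1,3]$. They constructed stationary solutions in this whole range. For $c\in[1,2)$, where the viscous system is semilinear, they proved unique ergodicity, mixing at a rate depending on $\nu$, and the dissipation anomaly.

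Here we remove the restriction $c<2$ and the dependence on $\nu$. We allow every $c\geq1$, every $\nu\in[0,1]$, and finite energy data of arbitrary signs. The results are as follows.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item Theorem~\ref{thm:mix} shows that there is a \emph{unique stationary solution $\bu^\nu$, which attracts all Leray--Hopf solutions $u$ exponentially fast, uniformly in the viscosity and in the data}:
\[
 \E|u(t)-\bu^\nu(t)|_{\ell^2}^2\leq Ce^{-\kappa t},\qquad t\geq1,
\]
where $C,\kappa>0$ depend only on $c$ and $\sigma$. Uniform mixing, a law of large numbers and a central limit theorem follow.
\item Theorem~\ref{thm:anomaly} shows that \emph{the dissipation anomaly holds exactly when $c\leq3$}. For $c\in[1,3]$ and $\nu>0$, almost surely every Leray--Hopf solution satisfies
\[
 \lim_{T\to\infty}\frac{\nu}{T}\int_0^T|u(t)|_{H^1}^2\,dt=\frac{\sigma^2}{2}.
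\]
For $c>3$ the mean dissipation rate is $O(\nu)$.
\item Theorem~\ref{thm:K41} shows that $\bu^\nu\to\bu^0$ at an algebraic rate, and that \emph{Kolmogorov's scaling is attained from above and from below}: throughout the inertial range,
\[
 \E|\bu^\nu_j|^p\asymp2^{-cpj/3},\qquad 0<p<p_c.
\]
Here $p_c=\infty$ for $c\geq3/2$, and $p_c=(3+2c)/(3-2c)\geq5$ otherwise. For $c=1$ this gives the $k^{-5/3}$ spectrum down to $k\sim\nu^{-3/4}$.
\end{enumerate}
We do not know whether (III) holds for $p\geq p_c$ when $c<3/2$. We also do not prove that Leray--Hopf solutions with sign-changing data are unique; our statements apply to all of them.

Section~\ref{sec:back} discusses earlier work and the origin of our tools, and Section~\ref{sec:setting} fixes the notion of solution. Section~\ref{sec:bounds} contains the $\nu$-independent pathwise bounds. We prove (I) in Section~\ref{sec:mix}, and (II) and (III) in Section~\ref{sec:anomaly}.

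\section{Physical Motivation and Earlier Work}\label{sec:back}

\subsection{The Energy Cascade in the Dyadic Model}
The quantity $u_j^2$ represents the energy near wavenumber $2^j$, and $2^{cj}u_j^2u_{j+1}$ is the flux from shell $j$ to shell $j+1$. The noise supplies energy at the mean rate $\epsilon=\sigma^2/2$. A constant flux suggests $u_j\sim\epsilon^{1/3}2^{-cj/3}$. At this amplitude viscosity removes energy from shell $j$ at the rate $\nu\epsilon^{2/3}2^{(2-2c/3)j}$. For small $\nu$, the sum of these rates can reach $\epsilon$ only if $c\leq3$. Our results confirm this picture, including the endpoint.

For a constant deterministic force, convergence to a fixed point and the dissipation anomaly were proved in \cite{CFP,CF}; see also the survey \cite{CDF}. For \eqref{eq:0}--\eqref{eq:j}, the upper bound $\E(\bu_j^0)^2\leq C2^{-2cj/3}$ is in \cite{FGV}. The closest later work is that of Andreis, Barbato, Collet, Formentin and Provenzano \cite{ABCFP}. For $\nu=0$, $c\in[1,3)$ and data that are nonnegative in the unforced modes, they proved pathwise uniqueness and uniqueness of the stationary law, without a rate of convergence.

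For the unforced viscous model with nonnegative data, global regularity is due to Barbato, Morandin and Romito \cite{BMR} for $2<c\leq5/2$ and, for smooth data, to Zhang \cite{Zhang} up to $c=3$. Cheskidov \cite{Che} proved blow-up for $c>3$.

\subsection{Towards Bounds Uniform in the Viscosity}
Differences of nonnegative solutions contract in the norm with weights $2^{-j}$. This cancellation is due to Barbato, Flandoli and Morandin \cite{BFM10} and is the basis of \cite{ABCFP}. The contraction rate degenerates as soon as a single mode is small. Our main task is therefore to bound \emph{all} modes from below at the same time.

We do so by showing that the flux varies summably from shell to shell. This uses a weighted estimate for time derivatives. Zhang \cite{Zhang} found such an estimate for smooth unforced solutions and derived from it pointwise bounds, which reach the Onsager exponent when $c>3/2$. We obtain a version for rough data, uniform in $\nu$, from the scaling argument of B\'enilan and Crandall \cite{BC}. We then combine its dissipative term with a logarithmic multiplier like the one in \cite{FGV}.

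Our other tools also have precedents. Cubic bounds for nonnegative unforced solutions appear in \cite{BM,Fil}, and the absorption argument in Lemma~\ref{lem:seq}(i) is used in \cite{FGV,ABCFP}. For the unforced inviscid model, algebraic decay of the energy is proved in \cite{BFM11} and eventual positivity in \cite{BM}. We need versions with noise and without sign conditions, uniform in $\nu$ and in the data. The general scheme of waiting for a favorable stretch of noise is familiar from the randomly forced Burgers equation \cite{EKMS}.

\section{Mathematical Setting and Preliminaries}\label{sec:setting}

\subsection{Functional Setting}
Let $H^\alpha$ be the space of sequences with $|u|_{H^\alpha}^2=\sum_{j\geq0}2^{2\alpha j}u_j^2<\infty$. We write $H=H^0$, $|\cdot|=|\cdot|_{H^0}$, $\|\cdot\|=|\cdot|_{H^{-1/2}}$ and
\[
 H_+=\{u\in H: u_j\geq0\text{ for all }j\geq1\}.
\]
The projections onto the modes $j\leq N$ and $j\geq N$ are $P_N$ and $Q_N$. Put
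\[
 \lambda=2^c,\qquad r=\lambda^{2/3},\qquad \Pi_j(u)=\lambda^ju_j^2u_{j+1},\qquad \Pi_{-1}=0 .
\]
Since $c\geq1$, we have $r\geq2^{2/3}$, and so $\sqrt2/r<1$ and $4/r<3$. We take $W$ two-sided and set
\[
 g=\sigma W,\qquad G(s,t)=1+\sup_{s\leq s',t'\leq t}|g(t')-g(s')|.
\]

In Sections \ref{sec:setting}, \ref{sec:bounds} and \ref{sec:kick}, $g$ may be any continuous function, and constants depend only on $c$ and on the displayed parameters $p,\rho,\eps$. Elsewhere they may also depend on $\sigma$. They never depend on $\nu\in[0,1]$ or on the solution. A viscosity larger than $1$ is reduced to this range by the map $u(t)\mapsto bu(bt)$, which changes $(\nu,\sigma)$ to $(b\nu,b^{3/2}\sigma)$.

\begin{lemma}\label{lem:seq}
\begin{itemize}
\item[(i)] Let $L\geq1$ and $0\leq x_j=O(L^j)$. If $x_j\leq b+x_{j+2}/(2L^2)$ for all $j\geq N$, then $x_j\leq2b$ for all $j\geq N$.
\item[(ii)] Let $\alpha_j,\delta_j\geq0$ satisfy $\alpha_{j-1}^2\leq\alpha_j(\alpha_{j+1}+\delta_j)$ for $j\geq1$. Then $A_j=(\alpha_j^2+\frac12\alpha_{j+1}^2)^{1/2}$ satisfies $A_n\geq\alpha_0-\frac12\sum_{j=1}^n\delta_j$.
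\end{itemize}
\end{lemma}
\begin{proof}
For (i), iterate. For (ii), the inequality $\alpha_j\alpha_{j+1}\leq\frac12(\alpha_j^2+\alpha_{j+1}^2)$ gives $A_{j-1}^2\leq A_j^2+\delta_jA_j\leq(A_j+\frac12\delta_j)^2$.
\end{proof}

\subsection{Leray--Hopf Solutions}
A \emph{solution} on $[t_0,\infty)$ is a sequence of continuous functions that satisfies \eqref{eq:0}--\eqref{eq:j} in integral form, with $u(t_0)\in H$. Given $s\geq t_0$, let $h=g-g(s)$ and $v=u-he_0$, where $e_0=(1,0,\dots)$. Then, with $v_{-1}=0$,
\begin{equation}\label{eq:v}
 v_j'=\lambda^{j-1}v_{j-1}^2-\lambda^jv_jv_{j+1}-\nu4^jv_j+f_j,\qquad f=(-h(v_1+\nu),\,2hv_0+h^2,\,0,\dots).
\end{equation}
Note that $|f|\leq C|h|(|v|+|h|+1)$. For $N\geq1$,
\begin{equation}\label{eq:PN}
 \tfrac12|P_Nv(t)|^2+\nu\int_s^t|P_Nv|_{H^1}^2+\int_s^t\Pi_N(u)=\tfrac12|P_Nu(s)|^2+\int_s^t\langle f,v\rangle .
\end{equation}
The first two terms are monotone in $N$. Hence the limit $\Lambda(t)=\lim_{N\to\infty}\int_{t_0}^t\Pi_N(u)$ exists in $[-\infty,\infty)$.

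\begin{definition}
A solution is \emph{Leray--Hopf} if $\Lambda(t)\geq0$ for all $t\geq t_0$.
\end{definition}

By \eqref{eq:PN} this is the energy inequality from time $t_0$. It implies that $|u|$ is locally bounded and that $\nu|u|_{H^1}^2$ is locally integrable. For adapted solutions it is equivalent to the It\^o form of the energy inequality. When $c\leq2$ and $\nu>0$, every solution in $L^\infty_{loc}H\cap L^2_{loc}H^1$ has $\Lambda=0$. Thus the solutions in the ergodic theorems of \cite{FGV} are included.

\begin{proposition}[\bf Basic properties]\label{prop:basic}
\begin{itemize}
\item[(i)] Every datum in $H$ admits a Leray--Hopf solution.
\item[(ii)] If $j\geq1$ and $u_j(s)\geq0$, then $u_j\geq0$ on $[s,\infty)$. Every solution with datum in $H_+$ is Leray--Hopf and stays in $H_+$.
\item[(iii)] For a Leray--Hopf solution $\Lambda$ is nondecreasing. Hence $u$ is Leray--Hopf from every starting time.
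\end{itemize}
\end{proposition}
\begin{proof}
(i) The Galerkin system with $u_{N+1}=0$ satisfies \eqref{eq:PN} with no flux term. Gr\"onwall's inequality bounds its solutions locally in time, uniformly in $N$. By Arzel\`a--Ascoli a subsequence converges locally uniformly in each coordinate, and Fatou's lemma gives the energy inequality for the limit.

(ii) Use variation of constants in \eqref{eq:j}.

(iii) Let $s<t$. If $u_j(s)\geq0$ for infinitely many $j$, then $\Pi_N\geq0$ on $[s,t]$ for infinitely many $N$, so $\Lambda(t)\geq\Lambda(s)$. Otherwise, by (ii), $u_j<0$ on $[t_0,s]$ for all large $j$, so $\Lambda(s)\leq0\leq\Lambda(t)$.
\end{proof}

Summing the energy balances of the modes $j\geq n$ of a Leray--Hopf solution gives, for $n\geq0$,
\begin{equation}\label{eq:tail}
 \tfrac12|Q_nv(t)|^2+\nu\int_s^t|Q_nv|_{H^1}^2+\Lambda(t)-\Lambda(s)=\tfrac12|Q_nv(s)|^2+\int_s^t\big(\Pi_{n-1}(v)+\langle Q_nf,v\rangle\big).
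\end{equation}
For $n\geq1$ this also holds with $(u,0)$ in place of $(v,f)$. Applying that form on all subintervals of $[s,t]$, we see that for $N\geq1$
\begin{equation}\label{eq:decay}
 u_N\leq0\text{ on }[s,t]\quad\Longrightarrow\quad|Q_Nu(t)|\leq e^{-\nu4^N(t-s)}|Q_Nu(s)|.
\end{equation}

\section{Uniform Pathwise Bounds}\label{sec:bounds}

This section proves three estimates. The first requires no sign condition.

\begin{proposition}[\bf Critical cubic bound and universal energy bound]\label{prop:cubic}
Let $u$ be a Leray--Hopf solution and $t_0\leq s<t$. For every $N\geq1$,
\begin{equation}\label{eq:cubic}
 \nu\int_s^t|Q_Nu|_{H^1}^2+\sup_{j\geq N}\int_s^t\big(|\Pi_j|+\lambda^j|u_j|^3\big)\leq C\Big(|Q_Nu(s)|^2+\int_s^t\Pi_{N-1}^+\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:univ}
 |u(t)|\leq C\big(G(s,t)+(t-s)^{-1}\big).
\end{equation}
\end{proposition}

For $u\in H_+$ define
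\[
 \gamma_j(u)=\lambda^ju_{j+1}+\nu4^j,\qquad \Gamma(u)=\inf_{j\geq0}\gamma_j(u)\geq0.
\]

\begin{proposition}[\bf Contraction]\label{prop:contr}
Let $u,\tu$ be $H_+$-valued solutions on $[s,t]$ with the same $g$ and the same viscosity. Then
\begin{equation}\label{eq:contr}
 \|u(t)-\tu(t)\|^2\leq e^{-\int_s^t\Gamma(u)}\|u(s)-\tu(s)\|^2 .
\end{equation}
If instead $u$ is inviscid and $\tu$ has viscosity $\nu$, then \eqref{eq:contr} holds, with the inviscid $\Gamma(u)$, after adding $2\nu\int_s^t|\tu|_{H^1}|u|$ to the right side.
\end{proposition}

In particular, solutions with data in $H_+$ are unique. They are therefore limits of the full Galerkin sequence, so they are adapted and define a Markov process on $H_+$.

\begin{proposition}[\bf Smoothing and variation of the flux]\label{prop:smooth}
Let $u$ be an $H_+$-valued solution on $[t_1-1,t_1]$, with $1+|u|\leq M$ there, and let $I=[t_1-\frac12,t_1]$. Let $\rho\geq1$ satisfy $\rho^4>2/r$. Then for all $j\geq1$,
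\begin{align}
 \sup_I|u_j'|&\leq CM^{5/2}2^{j/2},\label{eq:acc}\\
 \int_I|u_ju_j'|&\leq CM^4(\sqrt2/r)^j,\label{eq:var}\\
 \sup_I\lambda^{j/3}u_j&\leq C_\rho M^2\rho^j.\label{eq:point}
\end{align}
In particular, the choice $\rho=2^{1/6}$ gives $\sup_I|u|_{H^{1/8}}\leq CM^2$.
\end{proposition}

Estimate \eqref{eq:var} controls the variation of the flux, because for $0\leq n\leq j$
\begin{equation}\label{eq:flux}
 \Pi_j+\nu\sum_{i=n+1}^j4^iu_i^2=\Pi_n-\sum_{i=n+1}^ju_iu_i' .
\end{equation}

\subsection{The Cubic Bound}
The following lemma bounds amplitudes by fluxes.

\begin{lemma}\label{lem:phi}
Let $p\geq3$ and $\Phi(x,y)=|x|^{p-1}\arctan(y/|x|)$, with $\Phi(0,y)=0$. Let $v_j,v_{j+1}$ satisfy the differential equations in \eqref{eq:v} for some force $f$. Put $a_i=\lambda^{i/3}|v_i|$, $\Pi_i=\Pi_i(v)$ and
\[
 S_j=|\Pi_{j-1}|+|\Pi_j|+|\Pi_{j+1}|+\nu4^jv_j^2+|v_j|(|f_j|+|f_{j+1}|).
\]
Then for every $\eps>0$,
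\begin{equation}\label{eq:phi}
 a_j^p\leq2\lambda^{(p-3)j/3}\frac{d}{dt}\Phi(v_j,v_{j+1})+C_{p,\eps}S_j^{p/3}+\eps a_{j+2}^p .
\end{equation}
\end{lemma}
\begin{proof}
The function $\Phi$ is $C^1$, with $|\partial_x\Phi|\leq C|x|^{p-2}$ and $\partial_y\Phi=|x|^p/(x^2+y^2)$. Hence
\[
 0\leq\partial_y\Phi\leq|x|^{p-2},\qquad|y|\,\partial_y\Phi\leq\tfrac12|x|^{p-1},\qquad x^2\partial_y\Phi\geq|x|^p-\tfrac12|x|^{p-1}|y|.
\]
Differentiate $\Phi(v_j,v_{j+1})$, insert the equation for $v_{j+1}$, and use $|v_jv_j'|\leq S_j$. This gives
\[
 \lambda^j|v_j|^p\leq\frac{d}{dt}\Phi(v_j,v_{j+1})+C|v_j|^{p-3}\big(S_j+\lambda^j|v_jv_{j+1}v_{j+2}|\big).
\]
Next,
\begin{equation}\label{eq:triple}
 \lambda^j|v_jv_{j+1}v_{j+2}|\leq|\Pi_j|^{1/2}|\Pi_{j+1}|^{1/4}a_{j+2}^{3/4}.
\end{equation}
Multiply by $\lambda^{(p-3)j/3}$, apply Young's inequality, and absorb $\frac12a_j^p$ on the left.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
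We treat two cases together: $N\geq1$ with $(v,f)=(u,0)$, and $N=0$ with $(v,f)$ as in \eqref{eq:v}. Write $\Pi_j=\Pi_j(v)$ and
\[
 \mathcal E=\tfrac12|Q_Nv(s)|^2+\int_s^t\big(\Pi_{N-1}^++|Q_Nf||Q_Nv|\big)<\infty .
\]
By \eqref{eq:tail}, each of $\sup_{[s,t]}\frac12|Q_Nv|^2$, $\nu\int_s^t|Q_Nv|_{H^1}^2$ and $\int_s^t\Pi_{N-1}^-$ is at most $\mathcal E$.

Let $j\geq N$ and $t'\in[s,t]$. The energy balance of the modes $N,\dots,j$ gives $\int_s^{t'}\Pi_j\leq\mathcal E$. Equation \eqref{eq:tail} with $n=j+1$ gives $\int_s^{t'}\Pi_j\geq-\mathcal E$. By Proposition~\ref{prop:basic}(ii), $\Pi_j$ is nonpositive up to some time and nonnegative afterwards. Therefore $\int_s^t|\Pi_j|\leq3\mathcal E$, and $\int_s^tS_j\leq C\mathcal E$.

Now integrate \eqref{eq:phi} with $p=3$, using $|\Phi|\leq Cv_j^2$. The numbers $x_j=\lambda^j\int_s^t|v_j|^3$ satisfy $x_j\leq C_\eps\mathcal E+\eps x_{j+2}$ and $x_j=O(\lambda^j)$. Lemma~\ref{lem:seq}(i) gives $x_j\leq C\mathcal E$. This proves \eqref{eq:cubic}.

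Take $N=0$ and $G=G(s,t)$. Minkowski's inequality gives $\int_s^t|v|^3\leq C\mathcal E$. Since $|f||v|\leq\eps|v|^3+C_\eps G^3$, we can absorb the force and obtain $\mathcal E\leq C(|u(s)|^2+(t-s)G^3)$. The same argument applies to every subinterval $[t',t'+\delta]$ of $[s,t]$, with the same $G$. Thus
\begin{equation}\label{eq:two}
 \int_{t'}^{t'+\delta}|u|^3\leq C_*\big(|u(t')|^2+\delta G^3\big),\qquad\sup_{[t',t'+\delta]}|u|^2\leq C\big(|u(t')|^2+G^2+\delta G^3\big).
\end{equation}

Let $B=16C_*$. Suppose that $|u(t')|\leq R$, where $R^3\geq BG^3$, and that $t'+B/R\leq t$. The mean of $|u|^3$ over $[t',t'+B/R]$ is then at most $R^3/8$. So $|u|\leq R/2$ at some time in that interval.

Put $\delta_*=\min(t-s,1/G)$ and $R_0=\max(B^{1/3}G,B/\delta_*)$. Start at time $t-\delta_*$, choose $n$ with $|u(t-\delta_*)|\leq2^nR_0$, and halve $n$ times. This takes less time than $B/R_0\leq\delta_*$. Hence $|u|\leq R_0$ at some time in $[t-\delta_*,t]$. The second bound in \eqref{eq:two} gives $|u(t)|\leq CR_0$, which is \eqref{eq:univ}.
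\end{proof}

\subsection{The Weighted Contraction}
\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Let the viscosities be $\nu_1,\nu_2$. Put $z=u-\tu$ and $y=u+\tu$. Then
\[
 z_j'=\lambda^{j-1}y_{j-1}z_{j-1}-\tfrac12\lambda^j(y_{j+1}z_j+y_jz_{j+1})-4^j(\nu_1u_j-\nu_2\tu_j).
\]
With $R_j=2^{-j}\lambda^jy_jz_jz_{j+1}$ and $R_{-1}=0$, it follows that
\begin{equation}\label{eq:id}
 \frac{d}{dt}\sum_{j=n}^N2^{-j}z_j^2=R_{n-1}-R_N-\sum_{j=n}^N2^{-j}\lambda^jy_{j+1}z_j^2-2\sum_{j=n}^N2^jz_j(\nu_1u_j-\nu_2\tu_j).
\end{equation}
By \eqref{eq:cubic}, $\int_s^t|R_N|=O(2^{-N})$. Take $n=0$, use $y_{j+1}\geq u_{j+1}$, apply Gr\"onwall's inequality and let $N\to\infty$. When $\nu_1=\nu_2$ this gives \eqref{eq:contr}. When $\nu_1=0$ and $\nu_2=\nu$, the last term in \eqref{eq:id} is at most $2\nu\sum_j2^j|u_j||\tu_j|\leq2\nu|\tu|_{H^1}|u|$.
\end{proof}

\subsection{Smoothing by Scaling}
\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
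Take $t_1=1$. By \eqref{eq:cubic} with $N=1$,
\begin{equation}\label{eq:M3}
 \nu\int_0^1|Q_1u|_{H^1}^2+\sup_{j\geq1}\int_0^1(\Pi_j+\lambda^ju_j^3)\leq CM^3 .
\end{equation}

\emph{Step 1: time derivatives.} For $b\in(\frac12,1)$, the function $\tu(t)=bu(bt)$ solves \eqref{eq:j} with viscosity $b\nu$. Apply \eqref{eq:id} with $n=2$, which does not involve the equation for $u_0$. We have $z(0)=(1-b)u(0)$. Since $|u_1'|+|u_2'|\leq CM^2$, we have $|z_1|+|z_2|\leq C(1-b)M^2$, and so $|R_1|\leq C(1-b)^2M^5$. Also
\[
 -2z_j(u_j-b\tu_j)=-2z_j^2-2(1-b)z_j\tu_j\leq-z_j^2+(1-b)^2\tu_j^2 .
\]
Integrate in time, let $N\to\infty$ as before, and use \eqref{eq:M3}. With $\gamma_j=\gamma_j(u)$,
\[
 \sup_{[0,1]}\sum_{j\geq2}2^{-j}z_j^2+\int_0^1\sum_{j\geq2}2^{-j}\gamma_jz_j^2\leq C(1-b)^2M^5 .
\]
As $b\to1$, $z_j/(1-b)\to u_j+tu_j'$. By Fatou's lemma the same sums for $u_j+tu_j'$ are at most $CM^5$. The same sums for $u_j$ are at most $CM^3$, by \eqref{eq:M3} and $\gamma_ju_j^2=\Pi_j+\nu4^ju_j^2$. The mode $j=1$ is bounded directly. With $\beta_j=1+\gamma_j$, we obtain
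\begin{equation}\label{eq:diss}
 \sup_I\sum_{j\geq1}2^{-j}(u_j')^2+\int_I\sum_{j\geq1}2^{-j}\beta_j(u_j')^2\leq CM^5 .
\end{equation}
This contains \eqref{eq:acc}.

\emph{Step 2: variation of the flux.} We claim that
\begin{equation}\label{eq:log}
 \int_Iu_j^2/\beta_j\leq CM^2r^{-2j}.
\end{equation}
If $\nu4^j\geq r^j$, this follows from $\int_Iu_j^2\leq CM^2r^{-j}$, a consequence of \eqref{eq:M3}. Suppose that $\nu4^j<r^j$. Since $u_{j+1}'=\lambda^ju_j^2-\gamma_{j+1}u_{j+1}$ and $\lambda^ju_{j+1}\leq\beta_j$,
\[
 (\log\beta_j)'\geq\lambda^{2j}u_j^2/\beta_j-\gamma_{j+1}.
\]
Here $0\leq\log\beta_j\leq C(j+M)$, and $\int_I\gamma_{j+1}\leq CMr^j$ by \eqref{eq:M3}. As $\lambda^2=r^3$, integration gives \eqref{eq:log}. Now \eqref{eq:var} follows from \eqref{eq:diss}, \eqref{eq:log} and the Cauchy--Schwarz inequality.

\emph{Step 3: pointwise bound.} Fix $t\in I$. Put $a_j=\lambda^{j/3}u_j$ and $m_n=\max_{1\leq j\leq n}\rho^{-j}a_j$. By \eqref{eq:flux} and \eqref{eq:acc},
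\[
 \Pi_j+\nu\sum_{i=1}^j4^iu_i^2\leq V_j:=M^3+CM^{5/2}\sum_{i=1}^j(2/r)^{i/2}a_i .
\]
Since $\rho\geq1$ and $\rho(2/r)^{1/2}<\rho^3$, we have $V_j\leq C_\rho(M^3+M^{5/2}m_j)\rho^{3j}$. Multiply the equation for $u_{j+1}$ by $u_j$, and use \eqref{eq:acc} and \eqref{eq:triple}:
\[
 a_j^3=u_ju_{j+1}'+\nu4^{j+1}u_ju_{j+1}+\lambda^{j+1}u_ju_{j+1}u_{j+2}\leq CV_{j+1}+CV_{j+1}^{3/4}a_{j+2}^{3/4}.
\]
Young's inequality gives $m_n^3\leq C_{\rho,\eps}M^{15/4}+\eps m_{n+2}^3$. Since $m_n^3\leq M^3\lambda^n$, Lemma~\ref{lem:seq}(i) yields \eqref{eq:point}.
\end{proof}

\section{Unique Ergodicity and Attraction Properties}\label{sec:mix}

Let $\mathcal L_\gamma$ be the set of functions $\phi:H\to\RR$ with
\[
 |\phi(u)-\phi(\tu)|\leq e^{\gamma(|u|^2+|\tu|^2)}|u-\tu|\qquad\text{for all }u,\tu\in H.
\]
When we take the law or the expectation of a solution, we assume that it is measurable. It need not be adapted.

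\begin{theorem}[\bf Synchronization and mixing, uniformly in $\nu$]\label{thm:mix}
Let $c\geq1$ and $\sigma>0$. There are constants $\kappa,\gamma>0$, a random time $\tau$ and a nonincreasing process $(D_t)_{t\geq1}$, none depending on $\nu$, such that
\[
 \Prb(\tau>t)\leq Ce^{-\kappa t},\qquad\E D_t^q\leq C_qe^{-\kappa t}\quad(q\geq1),
\]
and the following hold.
\begin{itemize}
\item[(i)] Almost surely, for every $\nu\in[0,1]$ and all Leray--Hopf solutions $u,\tu$ on $[0,\infty)$, we have $u(t)\in H_+$ for $t\geq\tau$, and
\[
 |u(t)-\tu(t)|\leq D_t\qquad\text{for }t\geq1.
\]
\item[(ii)] For each $\nu\in[0,1]$ there is almost surely exactly one Leray--Hopf solution $\bu^\nu$ defined on all of $\RR$. It is adapted, $H_+$-valued, stationary and ergodic. Let $\mu_\nu$ be the law of $\bu^\nu(0)$. Every Leray--Hopf solution whose law is constant in time has law $\mu_\nu$. In particular $\mu_\nu$ is the unique invariant measure.
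\item[(iii)] Let $\phi\in\mathcal L_\gamma$ and $m_\phi=\int\phi\,d\mu_\nu$. For every Leray--Hopf solution on $[0,\infty)$,
\[
 |\E\phi(u(t))-m_\phi|\leq Ce^{-\kappa t},\qquad t\geq1.
\]
Moreover $T^{-1}\int_0^T\phi(u)\,dt\to m_\phi$ almost surely, and $T^{-1/2}\int_0^T(\phi(u)-m_\phi)\,dt$ converges in law to a centered, possibly degenerate, Gaussian.
\end{itemize}
\end{theorem}

\subsection{The Effect of a Single Kick}\label{sec:kick}
The theorem rests on the following deterministic statement.

\begin{proposition}\label{prop:kick}
There are positive constants $K,\delta,\eta,\kappa_0,C_0$, depending only on $c$, with the following property. Let $g_*$ vanish on $[0,2]$, be affine on $[2,2+\delta]$, and equal $K$ on $[2+\delta,4]$. Suppose that
\begin{equation}\label{eq:good}
 |g(t)-g(0)-g_*(t)|\leq\eta\qquad\text{for }t\in[0,4].
\end{equation}
Then, for every $\nu\in[0,1]$ and every Leray--Hopf solution on $[0,\infty)$:
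\begin{itemize}
\item[(i)] $u(4)\in H_+$ and $|u(4)|\leq C_0$;
\item[(ii)] if $u(0)\in H_+$, then $\int_0^4\Gamma(u)\,dt\geq\kappa_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $\eta\leq\frac12$ and $\delta\leq1$, and choose $K$ large. Constants denoted by $C$ or $C_i$ do not depend on $K$, $\delta$ or $\eta$.

\emph{Step 1: the kick.} Put $s=2+\delta$. By \eqref{eq:univ} there are $C_0,C_1\geq1$ such that
\[
 |u|\leq C_0\ \text{ on }[\tfrac12,2]\cup[s+\tfrac12,4],\qquad1+|u|\leq M:=C_1K\ \text{ on }[\tfrac12,4].
\]
Set $\delta=K/(8M^2)$. If $K\geq8(1+C_0)$, then \eqref{eq:0} gives
\begin{equation}\label{eq:big}
 u_0\geq\tfrac12K-1-C_0-\delta M^2\geq\tfrac14K\qquad\text{on }[2+\tfrac12\delta,s].
\end{equation}

\emph{Step 2: positivity.} Suppose that $u_N(4)<0$ for some $N\geq1$. Then $u_N<0$ on $[0,4]$. Let $\psi$ be the continuous function that equals $1$ on $[2,3]$, vanishes outside $[1,4]$, and is affine on $[1,2]$ and $[3,4]$. Define
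\[
 \alpha_j=\lambda^{j/3}\Big(\int\psi^2u_j^2\,dt\Big)^{1/2}.
\]
By \eqref{eq:big}, $\alpha_0\geq K^{1/2}/(16C_1)$. Since $\Pi_{N-1}\leq0$, we can apply \eqref{eq:cubic} and \eqref{eq:decay} from time $\frac12$ to get
\begin{equation}\label{eq:small}
 \alpha_N+\alpha_{N+1}\leq C_2,\qquad\alpha_N\leq C\lambda^{N/3}e^{-\nu4^N/2}.
\end{equation}
Multiply \eqref{eq:j} by $\psi^2$, integrate by parts in time, and use the Cauchy--Schwarz inequality. For $j\geq1$ this gives
\begin{equation}\label{eq:rec}
 \alpha_{j-1}^2\leq\alpha_j(\alpha_{j+1}+\delta_j),\qquad\delta_j=C(1+\nu4^j)r^{-j}.
\end{equation}

Let $k=\sup\{n\geq0:\nu3^n\leq K^{1/4}\}$, which may be infinite. For $n\leq k$ we have $\sum_{j\leq n}\delta_j\leq CK^{1/4}$, because $4/r<3$. By Lemma~\ref{lem:seq}(ii), if $K$ is large,
\[
 A_n\geq K^{1/2}/(16C_1)-CK^{1/4}>C_2+2\qquad\text{for all }n\leq k .
\]
Since $A_N\leq C_2$, we must have $k<N$. In particular $k$ is finite, and
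\begin{equation}\label{eq:k}
 3^{k+1}\geq\nu3^{k+1}>K^{1/4}\geq1 .
\end{equation}
Also $A_k>2$, so $\alpha_i\geq1$ for some $i\in\{k,k+1\}$.

For $j\geq k+1$, \eqref{eq:k} gives $K\leq3^{4j}$, and so $\alpha_{j+1}+\delta_j\leq C(\lambda^{j/3}K+4^j)\leq e^{C_3j}$. By \eqref{eq:rec}, the numbers $\ell_j=-\log\alpha_j$ satisfy $\ell_j\leq2\ell_{j-1}+C_3j$ for $j>i$. Equivalently,
\[
 \ell_j+C_3(j+2)\leq2\big(\ell_{j-1}+C_3(j+1)\big).
\]
Hence $\ell_N\leq C_3(k+3)2^{N-k}$. Comparing with \eqref{eq:small}, we find
\[
 \nu4^N\leq C(k+3)2^{N-k}.
\]
On the other hand, \eqref{eq:k} gives $\nu4^N\geq(4/3)^{k+1}4^{N-k-1}$. Therefore $(4/3)^k\leq C(k+3)$, so $k$ is bounded independently of $K$. For large $K$ this contradicts \eqref{eq:k}, which proves (i).

\emph{Step 3: a lower bound for the flux.} Now let $u(0)\in H_+$ and $I=[s,s+\frac12]$. Fix $K$ large enough for Step 2 and for $K^2/32-\frac12(C_0+1)^2\geq5$. This fixes $\delta$ and $M$.

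On $I$, the function $h=g-g(s)$ satisfies $|h|\leq2\eta$, so $|\langle f,v\rangle|\leq C\eta M^2$. Fix $\eta$ so small that this is at most $1$. We have $u_0(s)\geq K/4$ and $|v(s+\frac12)|\leq C_0+1$. Thus \eqref{eq:PN} gives
\begin{equation}\label{eq:PiJ}
 \int_I\Pi_J\geq4-\nu4^JM^2\qquad\text{for every }J\geq1 .
\end{equation}
By \eqref{eq:var} and \eqref{eq:M3} we can fix $J$, depending only on $c$, such that
\[
 \sum_{i>J}\int_I\big(|u_iu_i'|+u_i^2\big)\leq1 .
\]
Put $\nu_0=4^{-J}M^{-2}$. If $\nu\geq\nu_0$, then $\Gamma\geq\nu_0$ and (ii) holds. Assume $\nu<\nu_0$, and define
\[
 m(t)=\inf\{\Pi_j(t):j\geq J,\ \nu4^j\leq1\}.
\]
By \eqref{eq:flux}, $m\geq\Pi_J-\sum_{i>J}(|u_iu_i'|+u_i^2)$. With \eqref{eq:PiJ} this yields
\begin{equation}\label{eq:m}
 \int_Im\geq2,\qquad0\leq m\leq\lambda^JM^3\ \text{ on }I .
\end{equation}

\emph{Step 4: a lower bound for $\Gamma$.} If $j\geq J$ and $\nu4^j\leq1$, then $\gamma_j\geq\Pi_j/M^2\geq m/M^2$ on $I$. If $\nu4^j>1$, then $\gamma_j>1$. It remains to consider $j<J$.

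Let $B=\lambda^JM+4^J$ and $t_*=2+\delta/2$. For $1\leq j\leq J$ we have $u_j'\geq u_{j-1}^2-Bu_j$ on $[t_*,t_*+1]$. Define $b_0=\mathbf 1_{[t_*,s]}$ and $b_j(t)=e^{-B}\int_{t_*}^tb_{j-1}^2$. By \eqref{eq:big} and induction, $u_j\geq b_j$ on $[t_*,t_*+1]$ for $1\leq j\leq J$. These $b_j$ are nondecreasing and positive for $t>t_*$. Hence $\gamma_j\geq u_{j+1}\geq\eps_1$ on $I$ for $j<J$, where $\eps_1\in(0,1]$ depends only on $c$.

Together with \eqref{eq:m}, these bounds give
\[
 \Gamma\geq\min(\eps_1,m/M^2)\geq\eps_1\lambda^{-J}M^{-3}m\qquad\text{on }I .
\]
Integrating over $I$ proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}
Set $G_t=G(t-2,t)$. This process is stationary and ergodic, and has Gaussian tails. By \eqref{eq:univ}, every Leray--Hopf solution on $[0,\infty)$ satisfies
\begin{equation}\label{eq:Gt}
 |u(t)|\leq CG_t\quad(t\geq1),\qquad\sup_{[t-1,t]}|u|\leq CG_t\quad(t\geq2).
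\end{equation}

(i) Call the block $[4n,4n+4]$, $n\geq0$, \emph{good} if $g(4n+\cdot)$ satisfies \eqref{eq:good}. The blocks are good independently, each with the same probability $\pi_0$. Since Wiener measure has full support, $\pi_0>0$. Let $\tau$ be the right endpoint of the first good block, and let $\mathcal N_t$ be the number of good blocks in $[0,t]$. Then $\tau$ has an exponential tail.

By Proposition~\ref{prop:kick}(i), all Leray--Hopf solutions lie in $H_+$ from time $\tau$ on, and $|u(\tau)|\leq C_0$. By Proposition~\ref{prop:kick}(ii) and \eqref{eq:contr}, $z=u-\tu$ satisfies $\|z(t)\|^2\leq Ce^{-\kappa_0\mathcal N_t}$ for $t\geq\tau$. For $t\geq\tau+1$, Proposition~\ref{prop:smooth} and \eqref{eq:Gt} give $|z(t)|_{H^{1/8}}\leq CG_t^2$. Interpolating,
\begin{equation}\label{eq:sync}
 |z(t)|\leq\|z(t)\|^{1/5}|z(t)|_{H^{1/8}}^{4/5}\leq CG_t^2e^{-\kappa_0\mathcal N_{t-1}/10}.
\end{equation}
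For $1\leq t<\tau+1$ we have $\mathcal N_{t-1}=0$, and the final bound follows from \eqref{eq:Gt}.

Let $D_t$ be the supremum of the right side of \eqref{eq:sync} over all times $\geq t$. For $a>0$,
\[
 \E e^{-a\mathcal N_t}=(1-\pi_0+\pi_0e^{-a})^{\lfloor t/4\rfloor}.
\]
The Cauchy--Schwarz inequality and summation over unit time intervals give $\E D_t^q\leq C_qe^{-\kappa t}$, with $\kappa$ independent of $q\geq1$.

(ii) Let $u^{(n)}$ be the solution started from $0$ at time $-n$, and let $D^{(n)}$ be the process $D$ built from $g(\cdot-n)$. Any Leray--Hopf solution $u$ defined on $[-n,\infty)$ satisfies
\[
 \sup_{t\geq-L}|u(t)-u^{(n)}(t)|\leq D^{(n)}_{n-L}\qquad\text{for integers }0\leq L<n.
\]
The expectations of the right side are summable in $n$. Hence, almost surely, $u^{(n)}$ converges in $H$, uniformly on each $[-L,\infty)$. The limit $\bu^\nu$ is an adapted $H_+$-valued solution. The same bound shows that it is the only Leray--Hopf solution on $\RR$.

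By this uniqueness, $\bu^\nu$ is a shift-equivariant function of the increments of $W$. It is therefore stationary and ergodic. By (i), the law of any Leray--Hopf solution converges weakly to $\mu_\nu$, which gives the remaining claims.

(iii) By (i) and \eqref{eq:Gt},
\[
 |\phi(u(t))-\phi(\bu^\nu(t))|\leq e^{C\gamma G_t^2}D_t,\qquad t\geq1 .
\]
For small $\gamma$, and after decreasing $\kappa$, the right side has $L^2(\Omega)$ norm at most $Ce^{-\kappa t}$. This proves mixing. It also shows that $\int_0^\infty|\phi(u)-\phi(\bu^\nu)|\,dt<\infty$ almost surely. So it suffices to prove the two limit theorems for $\bu^\nu$. The law of large numbers is then Birkhoff's theorem.

For the central limit theorem we use the following result \cite[Section 18.6]{IL}. Let $X_n$ be the shifts of a centered, square integrable function $X_0$ of an i.i.d.\ sequence $(\xi_i)_{i\in\mathbb Z}$. If $\sum_l\|X_0-\E(X_0\,|\,\xi_i,|i|\leq l)\|_{L^2}<\infty$, then $n^{-1/2}\sum_{i<n}X_i$ has a centered, possibly degenerate, Gaussian limit. Let $\xi_i$ be the path of increments of $W$ on $[i,i+1]$, and let $X_n=\int_n^{n+1}(\phi(\bu^\nu)-m_\phi)\,dt$. Replacing $\bu^\nu$ by $u^{(l)}$ changes $X_0$ by $O(e^{-\kappa l})$ in $L^2$, so the condition holds. The last fractional time interval contributes $O(T^{-1/2})$ in $L^2$. \qed

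\section{Dissipation Anomaly and the Inviscid Limit}\label{sec:anomaly}

\begin{theorem}[\bf Sharp range of the dissipation anomaly]\label{thm:anomaly}
Let $\nu\in(0,1]$.
\begin{itemize}
\item[(i)] If $1\leq c\leq3$, then $\nu\E|\bu^\nu|_{H^1}^2=\sigma^2/2$. Almost surely, every Leray--Hopf solution on $[0,\infty)$ satisfies
\[
 \lim_{T\to\infty}\frac\nu T\int_0^T|u|_{H^1}^2\,dt=\frac{\sigma^2}2 .
\]
Moreover, with $C,\kappa>0$ independent of $\nu$ and of the solution,
\[
 \Big|\,\nu\,\E\int_T^{T+1}|u|_{H^1}^2\,dt-\frac{\sigma^2}2\Big|\leq Ce^{-\kappa T},\qquad T\geq1 .
\]
\item[(ii)] If $c>3$, then $\nu\E|\bu^\nu|_{H^1}^2\leq C\nu$. Almost surely, every Leray--Hopf solution on $[0,\infty)$ satisfies $\limsup_{T\to\infty}\frac\nu T\int_0^T|u|_{H^1}^2\,dt\leq C\nu$.
\end{itemize}
\end{theorem}

\begin{theorem}[\bf Inviscid limit and Kolmogorov scaling]\label{thm:K41}
Let $c\geq1$ and $\nu\in[0,1]$. Set $p_c=(3+2c)/(3-2c)$ if $c<3/2$, and $p_c=\infty$ otherwise.
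\begin{itemize}
\item[(i)] For $0<p<p_c$ and all $j\geq0$, we have $\E|\bu_j^\nu|^p\leq C_p2^{-cpj/3}$.
\item[(ii)] There is $\eps_0=\eps_0(c,\sigma)>0$ such that, for all $p>0$,
\begin{equation}\label{eq:inertial}
 \E|\bu_j^\nu|^p\geq C_p^{-1}2^{-cpj/3}\qquad\text{whenever}\qquad\nu\sum_{i=0}^j2^{(2-2c/3)i}\leq\eps_0 .
\end{equation}
\item[(iii)] We have $\E\|\bu^\nu(t)-\bu^0(t)\|^2\leq C\nu^{1/2}$. As $\nu\to0$, $\bu^\nu(t)\to\bu^0(t)$ in $L^2(\Omega;H^a)$ for every $a<c/3$.
\end{itemize}
\end{theorem}

\begin{remark}[\bf The Kolmogorov scale]
For $c<3$, the range in \eqref{eq:inertial} is $2^j\lesssim\nu^{-3/(6-2c)}$. This cutoff is optimal up to a constant factor, because Theorem~\ref{thm:anomaly} gives
\[
 2^{2cj/3}\,\E(\bu_j^\nu)^2\leq\frac{\sigma^2}{2\nu\,2^{(2-2c/3)j}}.
\]
\end{remark}

In the proofs we write $\bu=\bu^\nu$. By \eqref{eq:univ}, all moments of $\sup_{[0,1]}|\bu|$ are bounded uniformly in $\nu$. It\^o's formula for $\bu_0^2$ and stationarity give
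\begin{equation}\label{eq:input}
 \E\big(\nu\bu_0^2+\Pi_0(\bu)\big)=\sigma^2/2 .
\end{equation}

\subsection{The Dissipation Anomaly}
\begin{proof}[Proof of Theorem~\ref{thm:anomaly}]
Let $Y_T(u)=\nu\int_T^{T+1}|u|_{H^1}^2$. By \eqref{eq:Gt} and \eqref{eq:cubic} with $N=1$, for $T\geq1$,
\begin{equation}\label{eq:Y}
 Y_T(u)+\sup_{j\geq0}\lambda^j\int_T^{T+1}|u_j|^3\leq CG_{T+1}^3 .
\end{equation}
If $c>3$, then $r>4$, and H\"older's inequality gives $Y_T(u)\leq C\nu G_{T+1}^2\sum_j(4/r)^j$. Taking expectations, or applying the ergodic theorem to $G_n^2$, proves (ii).

Let $c\leq3$, and suppose that $u$ takes values in $H_+$ on $[T-1,T+1]$. By \eqref{eq:flux},
\[
 0\leq\Pi_j\leq\Pi_0+\sum_{i\geq1}|u_iu_i'|,
\]
and by \eqref{eq:var} the right side is integrable over $[T,T+1]$. Since $\nu>0$, $u(t)\in H^1$ for almost every $t$. Since $\lambda\leq8$, at such times
\[
 \Pi_j\leq(2^ju_j)^2(2^ju_{j+1})\to0\qquad\text{as }j\to\infty.
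\]
Dominated convergence gives $\Lambda(T+1)=\Lambda(T)$. Thus \eqref{eq:tail} with $n=1$ becomes the energy equality
\begin{equation}\label{eq:equality}
 Y_T(u)=\int_T^{T+1}\big(\nu u_0^2+\Pi_0(u)\big)+\tfrac12|Q_1u(T)|^2-\tfrac12|Q_1u(T+1)|^2 .
\end{equation}
This applies to $\bu$, so \eqref{eq:input} gives $\E Y_T(\bu)=\sigma^2/2$.

For an arbitrary Leray--Hopf solution, \eqref{eq:equality} holds on the event $\{\tau\leq T-1\}$. Theorem~\ref{thm:mix}(i), \eqref{eq:Gt} and \eqref{eq:Y} therefore give
\[
 |Y_T(u)-Y_T(\bu)|\leq CG_{T+1}^2D_T+CG_{T+1}^3\mathbf 1_{\{\tau>T-1\}} .
\]
The right side does not depend on $u$ or $\nu$, and its expectation decays exponentially in $T$. This proves the estimate in expectation. It also shows that $\sum_n|Y_n(u)-Y_n(\bu)|<\infty$ almost surely, for all $u$ at once. Birkhoff's theorem for the sequence $Y_n(\bu)$ completes the proof.
\end{proof}

\subsection{Kolmogorov Scaling and Convergence to the Inviscid Model}
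\begin{proof}[Proof of Theorem~\ref{thm:K41}]
Put $a_j=\lambda^{j/3}|\bu_j|$.

(i) Since $p_c\geq5$, we may assume $3\leq p<p_c$. Let $q=p/3$. Apply Proposition~\ref{prop:smooth} with $t_1=1$ and $M=1+\sup_{[0,1]}|\bu|$. By \eqref{eq:acc} and \eqref{eq:point},
\[
 \sup_I|\bu_j\bu_j'|\leq CM^5\big(\rho\sqrt{2/r}\big)^j .
\]
Combining this with \eqref{eq:var} and stationarity gives, for $j\geq1$,
\[
 \E|\bu_j\bu_j'|^q\leq C\theta^j,\qquad\theta=\frac{\sqrt2}{r}\big(\rho\sqrt{2/r}\big)^{q-1}.
\]
If $c>3/2$, take $\rho=1$; then $\theta<1$. If $c\leq3/2$, let $\rho$ decrease to $(2/r)^{1/4}$. Then
\[
 \log_2\theta\to-\frac{4c-3}{6}+\frac{(3-2c)(q-1)}{4},
\]
which is negative exactly when $p<p_c$. In both cases we can fix $\rho$ with $\theta<1$.

It follows that $V=\Pi_0(\bu)+\sum_{j\geq1}|\bu_j\bu_j'|$ satisfies $\E V^q\leq C$, uniformly in $\nu$. Apply Lemma~\ref{lem:phi} with $(v,f)=(\bu,0)$ and $j\geq1$. By \eqref{eq:flux}, $S_j\leq4V$. Integrate \eqref{eq:phi} over a unit time interval and take expectations. The term with $\Phi$ vanishes by stationarity, leaving
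\[
 \E a_j^p\leq C_{p,\eps}+\eps\,\E a_{j+2}^p .
\]
Since $\E a_j^p\leq C\lambda^{pj/3}$, Lemma~\ref{lem:seq}(i) proves (i) for $j\geq1$. The case $j=0$ follows from \eqref{eq:univ}.

(ii) Let $\alpha_j=(\E a_j^2)^{1/2}$, so that $\alpha_j\leq C$ by (i). By \eqref{eq:input} and the Cauchy--Schwarz inequality, $\sigma^2/2\leq C\alpha_0$. Thus $\alpha_0\geq c_0$ for some $c_0=c_0(c,\sigma)>0$. Taking expectations in \eqref{eq:j} gives
\[
 \alpha_{j-1}^2\leq\alpha_j(\alpha_{j+1}+\delta_j),\qquad\delta_j=\lambda^{1/3}\nu(4/r)^j .
\]
Take $\eps_0=\lambda^{-1/3}c_0$. For $j\geq1$ in the range \eqref{eq:inertial} we have $\sum_{i\leq j}\delta_i\leq c_0$, so Lemma~\ref{lem:seq}(ii) yields
\[
 c_0^2/4\leq A_{j-1}^2\leq\alpha_j(\alpha_{j+1}+\delta_j)+\tfrac12\alpha_j^2\leq C\alpha_j .
\]
This proves (ii) for $p=2$. For $p>2$ use Jensen's inequality. For $p<2$, interpolate $L^2$ between $L^p$ and $L^3$ and use (i).

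(iii) The process $z=\bu^0-\bu^\nu$ is stationary, and $z(0)$ is independent of the event that the block $[0,4]$ is good. Apply the second part of Proposition~\ref{prop:contr} and Proposition~\ref{prop:kick}(ii), with $u=\bu^0$, and take expectations:
\[
 \E\|z(4)\|^2\leq(1-\pi_0+\pi_0e^{-\kappa_0})\,\E\|z(0)\|^2+8\nu\big(\E|\bu^\nu|_{H^1}^2\big)^{1/2}\big(\E|\bu^0|^2\big)^{1/2}.
\]
By \eqref{eq:Y}, $\nu\E|\bu^\nu|_{H^1}^2\leq C$. Stationarity then gives $\E\|z(t)\|^2\leq C\nu^{1/2}$. Finally, by (i), both solutions are bounded in $L^2(\Omega;H^{a'})$ for each $a'<c/3$, uniformly in $\nu$. Interpolation gives convergence in $L^2(\Omega;H^a)$ for $a<c/3$.
\end{proof}

\end{document}
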